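\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bR}{\mathbf R}
\newcommand{\hk}{\hat{\mathbf k}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title[Absolute continuity of the ``even'' Schr\"odinger operator]
{A short proof of absolute continuity for the ``even'' periodic
Schr\"odinger operator with a rational magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

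\keywords{Periodic magnetic field, absolute continuity, reflection symmetry}
\subjclass[2020]{Primary 35J10; Secondary 35P05, 35Q40}

\begin{document}

\begin{abstract}
Filonov and Sobolev proved that a reflection symmetric Schr\"odinger operator
in $L_2(\R^3)$ with periodic metric, electric potential and magnetic field
has absolutely continuous spectrum if the magnetic flux is rational.
We give a short proof under the same assumptions. It rests on one identity:
the energy form of a single period cell vanishes on the span of the
Bloch solutions with a given energy, given transversal quasi-momentum, and
longitudinal quasi-momentum in one half of the Brillouin zone.
\end{abstract}

\maketitle

\section{Introduction and results}

An elliptic operator
\begin{equation}\label{H:eq}
H=(\bD-\bA)\cdot\bG(\bD-\bA)+V,\qquad \bD=-i\nabla,
\end{equation}
in $L_2(\R^d)$ with sufficiently regular periodic coefficients is expected to
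have absolutely continuous spectrum. For a constant metric $\bG$ this
goes back to L.~Thomas \cite{T} when $\bA=0$, and to A.~V.~Sobolev \cite{S}
when $\bA$ is periodic. The history of the problem can be found in the
survey \cite{Ku}.

For a variable metric and $d\ge 3$ the question is open. N.~Filonov's example
\cite{F} shows that H\"older continuity of $\bG$ is not enough, while X.~Fu and
Z.~Huang \cite{FH} have recently excluded eigenvalues for generic $\bG$, with
$\bA=0$ and bounded $V$. For smooth operators commuting with a reflection the
problem was solved by L.~Friedlander \cite{Fr}, and M.~Tikhomirov and
N.~Filonov \cite{TF} extended his result to non-smooth coefficients.
N.~Filonov and A.~V.~Sobolev \cite{FS} then shortened the argument and carried
it over to periodic magnetic \emph{fields} with rational flux, for which $\bA$
need not be periodic. The purpose of this note is to give a simpler proof of
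their theorem.

We now list the assumptions. Let $d=3$, and let $\bG$ be a real symmetric
matrix-function such that, with some constant $C\ge1$,
\begin{equation}\label{G:eq}
C^{-1}\mathbf I\le \bG(\bx)\le C\,\mathbf I,\qquad \bG\in\operatorname{Lip}(\R^3).
\end{equation}
The potentials are real-valued and satisfy
\begin{equation}\label{AV:eq}
\bA\in L_{p,\loc}(\R^3,\R^3)\ \text{ for some } p>3,\qquad V\in L_{3/2,\loc}(\R^3).
\end{equation}
The periodicity and the rationality of the flux are expressed by the conditions
\begin{equation}\label{per:eq}
\begin{gathered}
\bA(\bx)=(-bx_2,0,0)+\mathbf a(\bx),\qquad 2\pi b\in\mathbb Q,\\
\bG,\ \mathbf a,\ V\ \text{ are $(2\pi\Z)^3$-periodic}.
\end{gathered}
\end{equation}
Finally, with $\bR=\operatorname{diag}(1,1,-1)$, we require that almost everywhere
\begin{equation}\label{even:eq}
\bG(\bR\bx)=\bR\bG(\bx)\bR,\qquad \bA(\bR\bx)=\bR\bA(\bx),\qquad V(\bR\bx)=V(\bx).
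\end{equation}
By \eqref{H:eq} we mean the self-adjoint operator generated by the closure
of the semibounded form
\begin{equation}\label{form:eq}
h[f,g]=\int_{\R^3}\Bigl(\bigl\langle\bG(\bD-\bA)f,(\bD-\bA)g\bigr\rangle
+Vf\overline g\Bigr)d\bx,\qquad f,g\in C_0^\infty(\R^3).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{FS}}]\label{main:thm}
Under the conditions \eqref{G:eq}--\eqref{even:eq} the operator $H$ has purely
absolutely continuous spectrum.
\end{theorem}

The proof in \cite{FS}, the shortest one known to us, follows Friedlander's
scheme and works with non-real quasi-momenta. One solves a Dirichlet problem
in the cell modulo its kernel, introduces two Dirichlet-Neumann forms, proves
that one of them is non-degenerate, and counts the non-real eigenvalues of the
resulting linear pencil. This excludes the point spectrum, and a separate
theorem excludes the singular continuous one. None of these steps is needed
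below. We keep the quasi-momenta real and show that the energy form of the
cell vanishes on the span of the Bloch solutions themselves
(Lemma \ref{orth:lem}). This bounds their number by the counting function of
the Neumann problem (Theorem \ref{count:thm}).

Several ideas are inherited. The combination of reflection symmetry, unique
continuation and a form with finitely many non-positive squares is due to
Friedlander. Test functions made of a function and its reflection, and the
dimension bound for a subspace on which the form vanishes, appear in
\cite[Section 5]{FS}. The passage from non-constant analytic eigenvalues to
absolute continuity is classical, see \cite{T} and \cite[Section XIII.16]{RS}.
Apart from basic facts on Sobolev spaces, forms and direct integrals, we quote
two results: the Rellich-Kato theorem (Proposition \ref{RK:prop}) and the
unique continuation theorem that is also used in \cite{FS}
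(Proposition \ref{UC:prop}).

\section{Floquet-Bloch-Gelfand decomposition}

The decomposition described here is standard; we include the details to fix
the notation. We may assume that $2\pi b\in\Z$. Indeed, for a positive integer
$s$ the change of variable $x_1=sy_1$ preserves
\eqref{G:eq}--\eqref{even:eq} and replaces $b$ with $sb$.

Let $\Omega=(-\pi,\pi)^3$, and for $u,v\in H^1(\Omega)$ let $h_\Omega[u,v]$ be
the integral \eqref{form:eq} taken over $\Omega$. We write
$h_\Omega[u]=h_\Omega[u,u]$. Since $|\bA|^2,V\in L_{3/2}(\Omega)$ and
$H^1(\Omega)\subset L_6(\Omega)$, the lower order terms are infinitesimally
bounded by the Dirichlet integral. Hence for a large $\gamma$
\begin{equation}\label{equiv:eq}
h_\Omega[u]+\gamma\|u\|^2_{L_2(\Omega)}\asymp\|u\|^2_{H^1(\Omega)},
\qquad u\in H^1(\Omega).
\end{equation}
Thus $h_\Omega$ generates a semibounded operator in $L_2(\Omega)$ with compact
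resolvent, which we call the \emph{Neumann operator}. Let $N(\lambda)<\infty$
be the number of its eigenvalues in $(-\infty,\lambda]$, counted with
multiplicity.

For $\bk=(\hk,k)\in\R^3$, $\hk=(k_1,k_2)$, let $W(\bk)$ be the closed subspace
of $H^1(\Omega)$ defined by the boundary conditions
\begin{gather}
u|_{x_1=\pi}=e^{2\pi ik_1}u|_{x_1=-\pi},\qquad
u|_{x_2=\pi}=e^{2\pi i(k_2-bx_1)}u|_{x_2=-\pi},\label{side:eq}\\
u|_{x_3=\pi}=e^{2\pi ik}u|_{x_3=-\pi}.\label{top:eq}
\end{gather}
The restriction of $h_\Omega$ to $W(\bk)$ generates a self-adjoint operator
$H(\bk)$ with compact resolvent. The resolvent is continuous in $\bk$, because
$W(\bk)=e^{i\bk\cdot\bx}W(\mathbf 0)$ and the form
$h_\Omega[e^{i\bk\cdot\bx}v]$ is a quadratic polynomial in $\bk$.

The magnetic translations
\[
(T_\bn f)(\bx)=e^{2\pi ibn_2x_1}f(\bx+2\pi\bn),\qquad\bn\in\Z^3,
\]
commute with $\bD-\bA$, and $T_\bn T_{\mathbf m}=T_{\bn+\mathbf m}$ as
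$2\pi b\in\Z$. So every $u\in W(\bk)$ has a unique extension $\tilde u$ to
$\R^3$ such that
\begin{equation}\label{bloch:eq}
T_\bn\tilde u=e^{2\pi i\bk\cdot\bn}\tilde u,\qquad\bn\in\Z^3.
\end{equation}
By \eqref{side:eq} and \eqref{top:eq} the traces of $\tilde u$ from adjacent
cells agree, so that $\tilde u\in H^1_\loc(\R^3)$. Splitting the integral
\eqref{form:eq} into cells we get
\begin{equation}\label{cells:eq}
h[f,g]=\sum_{\bn\in\Z^3}h_\Omega[T_\bn f,T_\bn g],
\qquad f\in H^1_\loc(\R^3),\ g\in C_0^\infty(\R^3).
\end{equation}
In view of \eqref{equiv:eq}, the form domain $\mathcal D$ of $H$ consists of
all $f\in H^1_\loc(\R^3)$ with $\sum_\bn\|T_\bn f\|^2_{H^1(\Omega)}<\infty$:
this space is complete, and $C_0^\infty(\R^3)$ is dense in it by cut-off and
mollification.

Put $\Omega^\dagger=(0,1)^3$ and
\[
(Uf)(\bk)=\sum_{\bn\in\Z^3}e^{-2\pi i\bk\cdot\bn}\,(T_\bn f)|_\Omega .
\]
By Parseval's identity $U:L_2(\R^3)\to L_2(\Omega^\dagger;L_2(\Omega))$ is
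unitary, and
\[
h[f]=\int_{\Omega^\dagger}h_\Omega[(Uf)(\bk)]\,d\bk,\qquad f\in\mathcal D.
\]
Moreover, $U\mathcal D$ is the set of all $F\in L_2(\Omega^\dagger;H^1(\Omega))$
such that $F(\bk)\in W(\bk)$ for a.e.\ $\bk$. Indeed, $Uf$ belongs to this set
for $f\in C_0^\infty(\R^3)$, and by density for all $f\in\mathcal D$.
Conversely, such an $F$ equals $Uf$ with
$f=\int_{\Omega^\dagger}\widetilde{F(\bk)}\,d\bk\in\mathcal D$, by
\eqref{bloch:eq}. Therefore
\begin{equation}\label{direct:eq}
UHU^*=\int_{\Omega^\dagger}^\oplus H(\bk)\,d\bk .
\end{equation}

Theorem \ref{main:thm} is a consequence of the following bound.

\begin{theorem}\label{count:thm}
Let \eqref{G:eq}--\eqref{even:eq} hold with $2\pi b\in\Z$. Then for all
$\hk\in\R^2$ and $\lambda\in\R$
\[
\sum_{0<k<1/2}\dim\ker\bigl(H(\hk,k)-\lambda\bigr)\le N(\lambda).
\]
\end{theorem}

To make use of it we need the Rellich-Kato theorem.

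\begin{prop}[{\cite[Ch.~VII, Theorem 3.9 and Remark 4.22]{K}}]\label{RK:prop}
Let $\mathfrak a_0$ be the closed form of a semibounded self-adjoint operator
with compact resolvent, and let $\mathfrak a_1,\mathfrak a_2$ be Hermitian forms
infinitesimally bounded by $\mathfrak a_0$. Then there are real-analytic
functions $\lambda_j:\R\to\R$, $j=1,2,\dots$, such that for each $k\in\R$ the
numbers $\lambda_j(k)$ are precisely the eigenvalues of the operator generated
by $\mathfrak a_0+k\mathfrak a_1+k^2\mathfrak a_2$.
\end{prop}

\begin{proof}[Derivation of Theorem \ref{main:thm} from Theorem \ref{count:thm}]
Fix $\hk$. The operator $e^{-ikx_3}H(\hk,k)e^{ikx_3}$ is generated by the form
\[
h_\Omega[v]+2k\operatorname{Re}\int_\Omega\bigl(\bG(\bD-\bA)v\bigr)_3\,\overline v\,d\bx
+k^2\int_\Omega \bG_{33}|v|^2d\bx,\qquad v\in W(\hk,0).
\]
By Proposition \ref{RK:prop} the eigenvalues of $H(\hk,k)$ are given by
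real-analytic functions $\lambda_j(k)$, and by Theorem \ref{count:thm} none of
them is constant. So each $\lambda_j$ is a local diffeomorphism outside a
discrete set.

Let $S\subset\R$ be a Borel set of measure zero. By the above,
$\bigcup_j\lambda_j^{-1}(S)$ has measure zero, i.e.\ the spectral projection
$\chi_S(H(\hk,k))$ vanishes for a.e.\ $k$. This holds for every $\hk$, so
\eqref{direct:eq} and Fubini's theorem give
\[
\|\chi_S(H)f\|^2=\int_{\Omega^\dagger}\|\chi_S(H(\bk))(Uf)(\bk)\|^2d\bk=0,
\qquad f\in L_2(\R^3).\qedhere
\]
\end{proof}

\section{Bloch solutions of a fixed energy}

In the rest of the paper $\hk$ and $\lambda$ are fixed, and the assumptions of
Theorem \ref{count:thm} are in force. We abbreviate $W_k=W(\hk,k)$,
$E_k=\ker(H(\hk,k)-\lambda)$, and introduce on $H^1(\Omega)$ the Hermitian
\emph{energy form}
\[
q[u,v]=h_\Omega[u,v]-\lambda(u,v)_{L_2(\Omega)}.
\]
By the definition of $H(\hk,k)$ we have $E_k\subset W_k$ and
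\begin{equation}\label{weak:eq}
q[u,w]=q[w,u]=0\qquad\text{for all } u\in E_k,\ w\in W_k.
\end{equation}

\subsection{Reflection symmetry}
Let $(Ju)(\bx)=u(\bR\bx)$. By \eqref{even:eq},
$(\bD-\bA)Ju=\bR J(\bD-\bA)u$, and the substitution $\bx\mapsto\bR\bx$ gives
\begin{equation}\label{J:eq}
q[Ju,v]=q[u,Jv],\qquad u,v\in H^1(\Omega).
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{orth:lem}
If $k,l\in(0,1/2)$, $u\in E_k$ and $v\in E_l$, then $q[u,v]=0$.
\end{lemma}

\begin{proof}
Consider the real number
\[
c=\frac{\sin\pi(l-k)}{\sin\pi(l+k)}.
\]
By \eqref{top:eq} we can write $v|_{x_3=\pm\pi}=e^{\pm i\pi l}\varphi$ with a
function $\varphi=\varphi(x_1,x_2)$. The reflection interchanges these two
traces, so by the addition formula for the sine
\[
(v+cJv)|_{x_3=\pm\pi}=\bigl(e^{\pm i\pi l}+c\,e^{\mp i\pi l}\bigr)\varphi
=e^{\pm i\pi k}\,\frac{\sin2\pi l}{\sin\pi(l+k)}\,\varphi .
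\]
As $J$ preserves the conditions \eqref{side:eq}, this shows that
$v+cJv\in W_k$. Interchanging $k$ and $l$ changes the sign of $c$, so likewise
$u-cJu\in W_l$. Now \eqref{weak:eq} and \eqref{J:eq} yield
\[
0=q[u,v+cJv]+q[u-cJu,v]=2q[u,v].\qedhere
\]
\end{proof}

\begin{rem}
For smooth coefficients and $k\ne l$, Green's formula turns Lemma
\ref{orth:lem} into the statement that on the face $x_3=\pi$ the magnetic
conormal derivative of $u$ is orthogonal to the trace of $v$. Identities of
this kind are known in the mechanics of waveguides as bi-orthogonality
relations, see e.g.\ \cite{SBSL}. We do not use this interpretation.
\end{rem}

\subsection{Unique continuation}
We use the following special case of the theorem of H.~Koch and D.~Tataru.
This is the only place where it matters that $\bG$ is Lipschitz and that $p$
is strictly greater than $3$.

\begin{prop}[{\cite[Theorem 1]{KT}}]\label{UC:prop}
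Let $\bG$ satisfy \eqref{G:eq}, and let $Q\in L_{3/2,\loc}(\R^3)$ and
$\mathbf P_1,\mathbf P_2\in L_{p,\loc}(\R^3,\mathbb C^3)$, $p>3$. If a weak
solution $f\in H^1_\loc(\R^3)$ of the equation
\[
\operatorname{div}(\bG\nabla f)
=Qf+\mathbf P_1\cdot\nabla f+\operatorname{div}(\mathbf P_2f)
\]
vanishes on a non-empty open set, then $f=0$.
\end{prop}

The equation $Hf=\lambda f$ has this form, with
$\mathbf P_1=\mathbf P_2=i\bG\bA$ and $Q=\langle\bG\bA,\bA\rangle+V-\lambda$.

\begin{lemma}\label{indep:lem}
The subspaces $E_k\subset H^1(\Omega)$, $k\in(0,1/2)$, are linearly independent.
\end{lemma}

\begin{proof}
Let $u\in E_k$ and $g\in C_0^\infty(\R^3)$. By \eqref{cells:eq},
\eqref{bloch:eq} and \eqref{weak:eq},
\[
h[\tilde u,g]-\lambda\int_{\R^3}\tilde u\,\overline g\,d\bx
=\sum_{\bn\in\Z^3}q[T_\bn\tilde u,T_\bn g]=q[u,(Ug)(\hk,k)]=0,
\]
so $\tilde u$ is a weak solution of $Hf=\lambda f$ in $\R^3$.

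Suppose that $u_1+\dots+u_m=0$ in $\Omega$, where $u_j\in E_{l_j}$ and the
numbers $l_j\in(0,1/2)$ are distinct. The solution
$\tilde u_1+\dots+\tilde u_m$ vanishes in $\Omega$, and hence in $\R^3$ by
Proposition \ref{UC:prop}. But $T_{(0,0,1)}\tilde u_j=e^{2\pi il_j}\tilde u_j$,
and eigenvectors of a linear map with distinct eigenvalues are linearly
independent. Thus all $u_j$ are zero.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{count:thm}]
Let $E\subset H^1(\Omega)$ be the linear span of the subspaces $E_k$,
$0<k<1/2$. By Lemma \ref{orth:lem}, $q[u,u]=0$ for all $u\in E$. On the other
hand, $q[u,u]>0$ for every non-zero $u\in H^1(\Omega)$ which is orthogonal in
$L_2(\Omega)$ to the first $N(\lambda)$ eigenfunctions of the Neumann operator.
Hence $\dim E\le N(\lambda)$. By Lemma \ref{indep:lem},
$\dim E=\sum_{0<k<1/2}\dim E_k$.
\end{proof}

Together with the derivation in Section 2, this proves Theorem \ref{main:thm}.

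\end{document}
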